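\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\run}{\frac{dn_s}{d\ln k}}
\newcommand{\bw}{\bar w}

\begin{document}

\title{Sharp Bounds on Chaplygin Gas Braneworld Inflation with Monomial Potential at All Energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Chaplygin gas inflation on a Randall--Sundrum type II brane with the potential $V=M\phi^n$. We allow every real $n>0$, every brane tension and all Chaplygin parameters $A\ge0$ and $0\le\alpha\le1$. We take no high-energy limit and assume nothing about how inflation ends. At leading order in slow roll we prove that $n_s\ge1-1/N-r/8$ whenever $Nr\le12/5$, and that the constant $12/5$ is optimal. We also obtain sharp upper and lower bounds on the running, which is negative throughout the observationally allowed region, and the optimal lower bound on $r$ in terms of $1-n_s$ for each $n\ge1$. Current data then exclude all $n\ge1$ over the whole parameter space. Fractional powers survive, but for $N\ge50$ and $r<0.034$ no choice of parameters gives $n_s<0.9757$.
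\end{abstract}

\tableofcontents

\section{Introduction}

Inflation explains the flatness and homogeneity of the universe and supplies the seeds of its structure \cite{Guth}. Its simplest realization is a scalar field with a monomial potential \cite{Linde}. In general relativity the integer powers produce too many gravitational waves, and one may ask whether a modified expansion law changes this conclusion. One such modification arises in the Randall--Sundrum type II model \cite{RS}, where the Friedmann equation acquires a term quadratic in the density \cite{MWBH} and the tensor amplitude is enhanced \cite{LMW}. Another is suggested by the Chaplygin gas \cite{KMP,BBS}, a fluid with pressure
\begin{equation*}
p=-\frac{A}{\rho^{\alpha}},\qquad 0\le\alpha\le1 .
\end{equation*}
The gas is called original for $\alpha=1$ and generalized otherwise. Bertolami and Duvvuri \cite{BD} used its expansion law to build an inflationary model, and Herrera \cite{Herrera} placed that model on the brane.

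Safsafi, Khay, Salamate, Chakir and Bennai \cite{Safsafi} examined the combined model with a monomial potential. They worked numerically in the high-energy limit, with $n=1,\dots,4$ and one choice of $A$, $M$ and the brane tension $\lambda$, and reported agreement with Planck 2015 for suitable e-fold numbers $N$. Other studies keep only one of the two modifications. Gomes, Bertolami and Rosa \cite{GBR} considered integer powers in the Chaplygin model without a brane. For the brane without the Chaplygin term, Liddle and Smith \cite{LS} followed the predictions numerically between the low- and high-energy limits, and later data were used in \cite{CKOT,GM,Bernal}. The closest recent result is due to Gashti, Pourhassan, Sakall\i\ and Saridakis \cite{Gashti}. For $A=0$, in the high-energy limit, they obtain
\begin{equation}
n_s\simeq1-\frac1N-\frac r8 \label{line}
\end{equation}
and use it to identify viable powers below unity. The same relation is familiar for monomials in general relativity.

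These works cover limits or numerical samples of the parameter space. They leave open whether a sizeable Chaplygin term, an intermediate tension or a combination of the two can move the predictions to the red side of (\ref{line}), where the data lie for $N\ge50$. We settle this question here. For all $n>0$, $M>0$, $A\ge0$, $0\le\alpha\le1$ and $0<\lambda\le\infty$, and for any end point of the slow-roll phase, we prove
\begin{equation}
\boxed{\;1-n_s\le\frac r8+\max\Big\{\frac1N,\frac{5r}{12}\Big\}.\;} \label{tilt}
\end{equation}
For $Nr\le12/5$ the line (\ref{line}) is therefore the boundary of the predictions of the entire model, and we show that this fails if $12/5$ is replaced by any larger number. For the running we prove
\begin{align}
-\run&\ge(1-n_s)\Big(1-n_s-\frac r8\Big) &&\text{if } r\le2(1-n_s), \label{runa}\\
-\run&\le\frac{1-n_s}{N} &&\text{if } r\le\tfrac{16}{9}(1-n_s), \label{runb}
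\end{align}
where $2$ and $16/9$ are again optimal. All these statements are exact inequalities between the leading-order slow-roll observables, which are the quantities used in \cite{Herrera,Safsafi,Gashti}.

Section 2 sets out the formalism and derives the properties of the tensor correction that we need. Section 3 treats the monomial potential, first with explicit cases of the original gas and then in general, and compares the results with observations. We conclude in section 4.

\section{Generalized Chaplygin gas braneworld inflation}

\subsection{Inflationary Universe}

We set $8\pi G=1$, so that the letter $G$ is free for another use below. During slow roll the inflaton satisfies
\begin{equation}
3H\dot\phi=-V',\qquad 3H^2=U(V),
\end{equation}
where $V'=dV/d\phi>0$ and $U(V)=V$ in general relativity. Let $V_*$ be the potential when the pivot scale leaves the horizon, and $V_{\rm end}$ its value when slow roll stops. The number of e-folds between these times is
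\begin{equation}
N=\int_{V_{\rm end}}^{V_*}\frac{U}{V'^2}\,dV. \label{N}
\end{equation}
We leave $V_{\rm end}\in(0,V_*)$ arbitrary. This covers the breakdown of slow roll as well as an exit triggered by another field.

The scalar and tensor spectra of the model are \cite{MWBH,LMW,Herrera,Safsafi}
\begin{equation}
P_R=\Big(\frac{H^2}{2\pi\dot\phi}\Big)^2=\frac{U^3}{12\pi^2V'^2},\qquad
P_g=8\Big(\frac{H}{2\pi}\Big)^2F^2=\frac{2UF^2}{3\pi^2}, \label{spectra}
\end{equation}
where $F$ is the brane correction given below. At leading order $d\ln k=-dN$, so
\begin{equation}
r=\frac{P_g}{P_R},\qquad 1-n_s=\frac{d\ln P_R}{dN},\qquad \run=\frac{d(1-n_s)}{dN}. \label{obsdef}
\end{equation}

\subsection{Generalized Chaplygin gas on the brane}

Put $\beta=1+\alpha\in[1,2]$. The model is defined by \cite{Herrera,Safsafi}
\begin{equation}
U=\rho\Big(1+\frac{\rho}{2\lambda}\Big),\qquad \rho=(A+V^\beta)^{1/\beta}, \label{fried}
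\end{equation}
and the tensor correction is \cite{LMW}
\begin{equation}
F^{-2}=\sqrt{1+x^2}-x^2\sinh^{-1}\frac1x,\qquad x^2=\frac{2U}{\lambda}.
\end{equation}
We measure the two modifications by
\begin{equation}
q=\frac{\rho}{\rho+2\lambda}\in[0,1),\qquad w=\frac{V^\beta}{A+V^\beta}\in(0,1],
\end{equation}
and write
\begin{equation}
\sigma=1+q,\qquad \bw=1-w,\qquad u=\frac V\rho=w^{1/\beta},\qquad G=(1-q)F^2 .
\end{equation}
The low- and high-energy limits are $q=0$ and $q\to1$, and the Chaplygin term is absent when $w=1$. Since $d\ln\rho/d\ln V=w$, $dw/d\ln V=\beta w\bw$ and $dq/d\ln\rho=q(1-q)$, we have
\begin{equation}
s\equiv\frac{d\ln U}{d\ln V}=\sigma w,\qquad
s_1\equiv\frac{ds}{d\ln V}=\beta\sigma w\bw+w^2q(1-q). \label{s}
\end{equation}

\paragraph{The tensor correction.}
In these variables $x=2\sqrt q/(1-q)$ and $\sinh^{-1}(1/x)=-\frac12\ln q$. Therefore
\begin{equation}
\frac1G=\frac{1-q^2+2q\ln q}{(1-q)^3}=\sum_{k\ge0}a_k(1-q)^k,\qquad a_k=\frac{2}{(k+2)(k+3)}. \label{G}
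\end{equation}
In particular $G(0)=1$ and $G(1)=3$. At every energy,
\begin{equation}
G\ge1+2q+\frac{q(1-q)}{\sigma},\qquad G\le\frac32\sigma,\qquad
G\le\frac54(1+2q),\qquad \frac{d\ln G}{dq}\ge\frac12. \label{Gb}
\end{equation}
The first inequality is equivalent to the classical bound
\[
f(q)\equiv-\ln q-\frac{3(1-q^2)}{1+4q+q^2}\ge0,
\]
which holds because $f(1)=0$ and $df/dq=-(1-q)^4/[q(1+4q+q^2)^2]$. The second and fourth follow from $a_{k+1}\ge a_k/2$. This gives $a_k\ge2^{-k}/3$, whose sum against $(1-q)^k$ is $2/(3\sigma)$, and it also gives $(k+1)a_{k+1}\ge a_k/2$. For the third, multiply the series by $1+2q=3-2(1-q)$:
\[
\frac{1+2q}{G}=1+\sum_{k\ge1}\frac{2(k-3)(1-q)^k}{(k+1)(k+2)(k+3)}\ge1-\frac16-\frac1{30}=\frac45 .
\]

\paragraph{Combining the two modifications.}
Define
\begin{equation}
Y=1+uG-2s,\qquad z=\frac{G}{\sigma(1+\alpha w)} .
\end{equation}
From $\sigma\le G\le3\sigma/2$ and $1\le1+\alpha w\le\beta$ we get
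\begin{equation}
\frac12\le\frac1\beta\le z\le\frac32. \label{z}
\end{equation}
Concavity of $t^{1/\beta}$ gives
\begin{equation}
t^{1/\beta}\le\frac{\alpha+t}{\beta}\qquad(t>0). \label{tangent}
\end{equation}
With $t=1/w$ this reads $u\ge\beta w/(1+\alpha w)=1-\bw/(1+\alpha w)$. Multiplying by $G$ gives both $uG\ge\beta zs$ and $uG\ge G-\sigma z\bw$. Using $s=\sigma-\sigma\bw$ and the first inequality in (\ref{Gb}), we obtain
\begin{equation}
uG\ge\beta zs\ge s,\qquad Y\ge\frac{q(1-q)}{\sigma}+\sigma\bw(2-z). \label{Y}
\end{equation}

\section{Chaplygin gas with monomial potential}

Let $V=M\phi^n$ with $n>0$ real, and define
\begin{equation}
c=-\frac{2VV''}{V'^2}=\frac2n-2,\qquad h=\frac{d\ln V}{dN}=\frac{V'^2}{VU},\qquad
T=c+3s,\qquad L=c+1+s .
\end{equation}
The slow-roll parameters are $\varepsilon=sh/2$ and $\eta=-ch/2$. Since $V'^2\propto V^{-c}$, we have $dh/dN=-h^2L$. Equations (\ref{spectra}) and (\ref{obsdef}) then give
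\begin{equation}
1-n_s=hT,\qquad r=8huG,\qquad 1-n_s-\frac r8=h(L-Y), \label{obs}
\end{equation}
and, for $T\ne0$,
\begin{equation}
-\run=h^2(LT-3s_1)=(1-n_s)\,h\Big(L-\frac{3s_1}{T}\Big). \label{running}
\end{equation}
From now on all these quantities are evaluated at horizon exit. With $v=V/V_*$, equation (\ref{N}) becomes
\begin{equation}
Nh=\int_{v_{\rm end}}^1v^c\,\hat U(v)\,dv,\qquad
\hat U=(1-q)\hat\rho+q\hat\rho^{\,2},\qquad \hat\rho=(\bw+wv^\beta)^{1/\beta}. \label{Nh}
\end{equation}

For given $n$ and $\alpha$, the numbers $w$, $q$, $h$, $V_*$ and $v_{\rm end}$ can be chosen independently by adjusting $A$, $\lambda$, $\phi_*$, $M$ and the end point. The scalar amplitude fixes only $V_*$. Moreover $Nr$, $N(1-n_s)$ and $N^2dn_s/d\ln k$ do not depend on $h$. For any fixed $v_{\rm end}>0$, their values can thus be realized with slow roll valid along the whole trajectory, by taking $h$ small.

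\subsection{Original Chaplygin gas}

We start with $\alpha=1$, where explicit cases show how strong a general bound can be.

First let $A=0$, with $q=0$ or $q\to1$. Then $\hat U=v^s$ and $Y=s_1=0$, so
\begin{equation}
1-n_s-\frac r8=\frac{1-v_{\rm end}^L}{N},\qquad -\run=(1-n_s)\Big(1-n_s-\frac r8\Big). \label{limits}
\end{equation}
Thus (\ref{runa}) is an equality. As $v_{\rm end}\to0$ we recover the known relation (\ref{line}), and (\ref{runb}) is saturated. For $q=0$ we have $r=8h$ and $1-n_s-r/8=2h/n$. By varying $h$, $n$ and $v_{\rm end}$, we therefore obtain every triple $(n_s,r,N)$ with
\begin{equation}
r>0,\qquad 0<1-n_s-\frac r8<\frac1N. \label{attained}
\end{equation}

Next switch on a small Chaplygin term, with $q=0$, $c>0$ and $v_{\rm end}\to0$. Here $\hat U=[v^2+\bw(1-v^2)]^{1/2}$. Its derivative with respect to $\bw$ is at most $1/(2v)$, so we may differentiate (\ref{Nh}) under the integral sign. This gives $Nh=(1+\bw/c)/(c+2)+o(\bw)$. Up to terms $o(\bw)$,
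\begin{equation}
L-Y=c+2-\frac52\,\bw,\qquad
L-\frac{3s_1}{T}=c+2-\frac{c+9}{c+3}\,\bw,\qquad
\frac1{Nh}=c+2-\frac{c+2}{c}\,\bw .
\end{equation}
As $\bw\to0$ we also have $Nr\to8/(c+2)$ and $r/(1-n_s)\to8/(c+3)$. Comparing the three coefficients of $\bw$, we find that for small $\bw>0$ and small enough $v_{\rm end}$:
\begin{itemize}
\item The inequality $n_s\ge1-1/N-r/8$ fails if $c<4/3$. This happens with $Nr$ arbitrarily close to $12/5$.
\item The inequality in (\ref{runa}) fails if $c<1$. This happens with $r/(1-n_s)$ arbitrarily close to $2$.
\item The inequality in (\ref{runb}) fails if $c<3/2$. This happens with $r/(1-n_s)$ arbitrarily close to $16/9$.
\end{itemize}

The Chaplygin term can thus push the predictions across the line (\ref{line}), and none of the three thresholds can be raised. We now show that no choice of parameters produces a violation below them.

\subsection{Generalized Chaplygin gas}

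In this subsection $A$, $\lambda$, $v_{\rm end}$ and $\alpha\in[0,1]$ are arbitrary.

\paragraph{The tensor-to-scalar ratio for $n\ge1$.}
For these powers,
\begin{equation}
r\ge\kappa_n(1-n_s),\qquad \kappa_n=\min\Big\{\frac{8n}{n+2},\frac{12n}{2n+1}\Big\}\ge\frac83. \label{convex}
\end{equation}
Indeed $-2<c\le0$, so $T\le w(c+3+3q)$. Also $uG\ge w(1+2q)$, by $u\ge w$ and (\ref{Gb}). The ratio $(c+3+3q)/(1+2q)$ is positive and monotonic in $q$. Hence
\[
\frac{8(1-n_s)}{r}=\frac{T}{uG}\le\max\Big\{c+3,\frac{c+6}{3}\Big\}=\frac8{\kappa_n}.
\]
Equality holds for $A=0$, with $q=0$ if $n\le4$ and in the limit $q\to1$ if $n\ge4$. For $1\le n\le4$ and a given red tilt, the two modifications therefore never lower $r$ below its value in general relativity.

\paragraph{An estimate of the e-fold number.}
For $n<1$ no such local bound exists, because $r/(1-n_s)\to0$ as $w\to0$. We must use the integral (\ref{Nh}). The idea is to bound $\hat U$ from above by an average of pure powers with the same value and slope at $v=1$. Suppose that for $0<v\le1$
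\begin{equation}
\hat U(v)\le\sum_i\pi_iv^{j_i},\qquad \pi_i\ge0,\quad\sum_i\pi_i=1,\quad\sum_i\pi_ij_i=s,\quad c+1+j_i>0. \label{major}
\end{equation}
Integrate from $0$ to $1$ and use the identity
\[
\frac1{c+1+j}=\frac1L-\frac{j-s}{L^2}+\frac{(j-s)^2}{L^2(c+1+j)} .
\]
The linear terms cancel in the sum, leaving
\begin{equation}
Nh\le\frac{L+W}{L^2},\qquad W=\sum_i\pi_i\frac{(j_i-s)^2}{c+1+j_i}.
\end{equation}
Since $(L+W)(L-W)\le L^2$, it follows that
\begin{equation}
h(L-X)\le\frac1N\qquad\text{for every }X\ge W. \label{key}
\end{equation}

To construct such averages, apply (\ref{tangent}) with $t=(\bw+wv^\beta)v^{-\beta w}$ and multiply by $v^w$. This gives
\begin{equation}
\hat\rho\le\mu(v)\equiv\frac\alpha\beta\,v^w+\frac{\bw}{\beta}\,v^{-\alpha w}+\frac w\beta\,v^{w+\beta\bw}.
\end{equation}
Consequently $\hat\rho^{\,2}\le\mu^2$. Since $t^{2/\beta}$ is convex, we also have
\begin{equation}
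\hat\rho^{\,2}\le\nu(v)\equiv\bw+wv^2 .
\end{equation}
Each of $\mu$, $\mu^2$ and $\nu$ is a sum of powers with nonnegative weights adding up to one. Their exponents have the following properties:
\begin{equation}
\begin{array}{c|ccc}
 & \text{lower bound} & \text{mean} & \text{second moment about } s\\ \hline
\mu & -\alpha w & w & m_1=\beta w\bw+q^2w^2\\
\mu^2 & -2\alpha w & 2w & m_2=2\beta w\bw+(1-q)^2w^2\\
\nu & 0 & 2w & m_3=4w\bw+(1-q)^2w^2
\end{array}
\end{equation}
Thus $(1-q)\mu+q\mu^2$ and $(1-q)\mu+q\nu$ both lie above $\hat U$ and have mean exponent $s$. Their second moments about $s$ are
\begin{equation}
(1-q)m_1+qm_2=s_1,\qquad (1-q)m_1+qm_3\le2\sigma w\bw+w^2q(1-q), \label{moments}
\end{equation}
where the inequality uses $\beta\le2$.

\paragraph{The spectral index: proof of (\ref{tilt}).}
If $T\le\frac{13}{3}uG$, then (\ref{obs}) gives $1-n_s\le13r/24=r/8+5r/12$, as required. Suppose instead that $T>\frac{13}{3}uG$. By (\ref{z}) and (\ref{Y}),
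\[
c>\Big(\frac{13}{3}\beta z-3\Big)s\ge\frac43s .
\]
Use the average $(1-q)\mu+q\nu$. Every denominator $c+1+j_i$ is at least $D=c+1-\alpha w$. Since $s\ge w$ and $1-\alpha w\ge(2-\beta)w\ge0$, we have
\begin{equation}
D\ge\sigma w>0,\qquad D\ge w\Big(\frac{13}{3}\beta z-1-\beta\Big). \label{D}
\end{equation}
Now consider
\[
E(z)=(2-z)\Big(\frac{13}{3}\beta z-1-\beta\Big)-2 .
\]
This function is concave in $z$, and at the ends of the interval (\ref{z}) its values are
\[
E(1/\beta)=\frac{(2-\beta)(6\beta-5)}{3\beta}\ge0,\qquad E(3/2)=\frac{11\beta-10}{4}>0 .
\]
So $E(z)\ge0$, and the second inequality in (\ref{D}) gives $2w/D\le2-z$. The first gives $w^2/D\le1/\sigma$. By (\ref{moments}) and (\ref{Y}),
\begin{equation}
W\le\frac{2\sigma w\bw+w^2q(1-q)}{D}\le\sigma\bw(2-z)+\frac{q(1-q)}{\sigma}\le Y .
\end{equation}
Taking $X=Y$ in (\ref{key}) and using (\ref{obs}), we conclude that $1-n_s-r/8\le1/N$. This proves (\ref{tilt}).

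The same proof applies beyond monomials. Let $V$ be any positive increasing potential for which $c(V)=-2VV''/V'^2$ satisfies $c(V)\ge c(V_*)$ on $[V_{\rm end},V_*]$. Integrating $d\ln V'^2/d\ln V=-c(V)$ gives $V_*'^2/V'^2\le v^{c(V_*)}$. Then (\ref{Nh}) holds as an upper bound on $Nh$, while (\ref{obs}) is unchanged, so (\ref{tilt}) remains valid.

\paragraph{The running: proof of (\ref{runa}).}
The hypothesis $r\le2(1-n_s)$ means $T\ge4uG$, so $T\ge4\beta z\sigma w$ by (\ref{Y}). On the interval (\ref{z}) we have $\beta z\ge1$ and $z(2-z)\ge3/4$. Using (\ref{s}),
\begin{equation}
\frac{3s_1}{T}\le\frac{3\bw}{4z}+\frac{3wq(1-q)}{4\beta z\sigma}\le\bw(2-z)+\frac{q(1-q)}{\sigma}\le Y .
\end{equation}
Inserting this in (\ref{running}) and comparing with (\ref{obs}) gives (\ref{runa}).

\paragraph{The running: proof of (\ref{runb}).}
The hypothesis now gives $T\ge\frac92uG\ge\frac92s$, so $c\ge\frac32s>0$. Together with $s\le2$, this implies
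\begin{equation}
c\ge\frac T3,\qquad c+1\ge\frac{4T}{9}.
\end{equation}
If $\alpha\le1/2$, use the average $(1-q)\mu+q\mu^2$. All its exponents are at least $-1$, so $W\le s_1/c\le3s_1/T$. If $\alpha\ge1/2$, use $(1-q)\mu+q\nu$. In this case $m_3\le\frac43m_2$, and
\[
W\le\frac{(1-q)m_1}{c}+\frac{qm_3}{c+1}\le\frac3T\big[(1-q)m_1+qm_2\big]=\frac{3s_1}{T}.
\]
In both cases we may take $X=3s_1/T$ in (\ref{key}). Equation (\ref{running}) then gives (\ref{runb}).

\subsection{End of inflation and intermediate brane tension}

The constant $A$ does not disappear when the inflaton decays. If (\ref{fried}) remains valid until today, with $V$ replaced by the total density on the brane, then $A^{1/\beta}$ cannot exceed the present critical density, about $4\times10^{-47}\,{\rm GeV}^4$. It follows that $\bw=A/\rho^\beta<10^{-34}$ whenever $\rho\ge(1\,{\rm MeV})^4$. A Chaplygin term that matters during inflation must therefore be removed afterwards by some additional mechanism. Our bounds allow for this, provided that the mechanism leaves the spectra on large scales unchanged.

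Without such a mechanism we may set $w=1$, and the predictions can be bounded on both sides. Let $n\le1$, and let inflation end when $\max(\varepsilon,|\eta|)=1$. Equation (\ref{Nh}) gives
\begin{equation}
h=\frac{I(q)}{\tilde N},\qquad I(q)=\frac{c+3-q}{(c+2)(c+3)},\qquad
\tilde N=N+\frac{I(q_{\rm end})}{h_{\rm end}}. \label{closed}
\end{equation}
Here $0<\tilde N-N\le1/2$, because $I\le1/(c+2)$ and $h_{\rm end}=2/\max(\sigma_{\rm end},c)$. Using $1/I=c+2+q-q(1-q)/(c+3-q)$ in (\ref{obs}), we find
\[
n_s-\Big(1-\frac1{\tilde N}-\frac r8\Big)=h\Big[G-1-2q-\frac{q(1-q)}{c+3-q}\Big].
\]
Since $c+3-q\ge\sigma$, the bracket lies between $0$ and $G/5$ by (\ref{Gb}). Also $\tilde Nr=8GI$ increases with $q$, because its logarithmic derivative is at least $\frac12-1/(c+3-q)\ge0$. Hence, for every brane tension,
\begin{equation}
0\le n_s-\Big(1-\frac1{\tilde N}-\frac r8\Big)\le\frac r{40},\qquad
\frac{4n}{\tilde N}\le r\le\frac{24n}{(n+2)\tilde N}. \label{strip}
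\end{equation}
For $r<0.035$, the high-energy relation of \cite{Gashti}, written with $\tilde N$, thus holds at all energies to better than $10^{-3}$.

\subsection{Comparison with observations}

Balkenhol et al.\ \cite{Balkenhol} combine Planck, SPT, ACT and BICEP/Keck data, with and without DESI. Their results are in the first two rows of table \ref{tab}. We compare with these marginalized constraints and do not perform a likelihood analysis.

\begin{table}[h]
\centering
\begin{tabular}{lcc}
\hline
 & CMB & CMB + DESI\\ \hline
Measured $n_s$ (68\%) & $0.9682\pm0.0032$ & $0.9728\pm0.0029$\\
Upper limit on $r$ (95\%) & $0.034$ & $0.035$\\ \hline
Lower bound on $n_s$ for $n\ge1$, any $N$ & $0.9872$ & $0.9868$\\
Lower bound on $n_s$ for any $n$, $N\ge50$ & $0.9757$ & $0.9756$\\
Upper bound on $N$ for $n_s$ within $2\sigma$ & $47.3$ & $58.8$\\ \hline
\end{tabular}
\caption{The last three rows follow from (\ref{convex}), (\ref{tilt}) and the limit on $r$. They hold for all $A$, $\lambda$, $M$ and $0\le\alpha\le1$.}
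\label{tab}
\end{table}

Every power $n\ge1$ that respects the tensor limit has $n_s$ more than $4.8$ standard deviations above either measurement. This includes all the cases of \cite{Safsafi}, and no retuning of their parameters can restore agreement.

Both $2\sigma$ intervals, together with the tensor limits, lie in the region $n_s\le0.98$, $r\le0.035$. There $r\le\frac74(1-n_s)$. Since $\frac74<\frac{16}{9}<\frac{24}{13}$, both running bounds apply, and the maximum in (\ref{tilt}) must be $1/N$. In this region, therefore,
\begin{equation}
0<1-n_s-\frac r8\;\le\;-\frac1{1-n_s}\run\;\le\;\frac1N. \label{chain}
\end{equation}
Together with (\ref{attained}), this determines which triples $(n_s,r,N)$ in the region the model can produce: $N$ can take any value below $(1-n_s-r/8)^{-1}$ and none above it. For $N\ge50$ the smallest possible $n_s$ is about $2.4$ standard deviations above the CMB value, and about one above the value with DESI.

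The running is confined to a narrow interval. For example, $n_s=0.9728$, $r\le0.035$ and $N\ge40$ imply
\[
-6.8\times10^{-4}\le\run\le-6.2\times10^{-4}.
\]
This is compatible with the measurement $0.0062\pm0.0052$ \cite{ACT}. A detection of positive running would exclude the whole model.

Viable points also exist between the two energy limits. Take $A=0$, $n=1/5$, $V_*=\lambda$ and $\tilde N=45$. Then $q=1/3$, $G=4/(12-9\ln3)$ and $I=16/165$. Equations (\ref{obs}), (\ref{running}) and (\ref{closed}) give
\[
n_s\simeq0.9741,\qquad r\simeq0.033,\qquad \run\simeq-5.7\times10^{-4}.
\]
This point meets both tensor limits and lies in both $2\sigma$ intervals for $n_s$. The amplitude $P_R=2.1\times10^{-9}$ fixes $\lambda\simeq2.4\times10^{-10}$ in reduced Planck units.

Two limitations apply to this comparison. The value of $N$ depends on reheating, which we have not modelled. We have also omitted second-order slow-roll corrections. For the monomials examined in \cite{KMW}, with $A=0$, they change $n_s$ by less than $10^{-3}$.

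\section{Conclusion}

We have bounded the three inflationary observables of Chaplygin gas braneworld inflation with a monomial potential over its whole parameter space, at leading order in slow roll. The relation $n_s=1-1/N-r/8$ was known in two limits without the Chaplygin term. We have shown that it is the red boundary of all the predictions of the model for $Nr\le12/5$, and that the original Chaplygin gas crosses it just beyond this value. The running obeys the sharp bounds (\ref{runa}) and (\ref{runb}), and every $n\ge1$ obeys the sharp bound (\ref{convex}).

With present data only powers $n<1$ survive. They have negative running, and agreement with the measured tilt at $2\sigma$ requires $N<48$ for the CMB alone and $N<59$ when DESI is included. At given $N$ and an allowed value of $r$, neither modification, alone or combined with the other, gives a redder spectrum than a monomial in general relativity.

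\end{document}
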